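\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Galois groups of the Tutte polynomials of cubic graphs and planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bohn, Cameron and M\"uller conjectured that the Tutte polynomial of a connected matroid is not only irreducible but has full symmetric Galois group. We prove this for every cyclically $4$-edge-connected cubic graph and every essentially $6$-edge-connected quartic graph on more than ten vertices, and for almost every triangulation of the sphere and its dual. We also show that the conjectured property, unlike irreducibility, does not extend to connected even delta-matroids.

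\smallskip
\noindent
\textbf{Mathematics Subject Classifications:} 05C31, 05B35, 12F10

\smallskip
\noindent
\textbf{Keywords:} cubic graph, delta-matroid, Galois group, irreducible, monodromy, triangulation, Tutte polynomial
\end{abstract}

\section{Introduction}

A matroid $M$ with ground set $E$ and rank function $\sigma$ has \emph{Tutte polynomial}
\begin{equation}\label{tutte}
T(M;x,y):=\sum_{A\subseteq E}(x-1)^{\sigma(E)-\sigma(A)}(y-1)^{|A|-\sigma(A)}.
\end{equation}
This polynomial factorises over direct sums. Merino, de~Mier and Noy~\cite{MMN}, settling a conjecture of Brylawski~\cite{Bry}, showed that it has no other factorisations. Ellis-Monaghan, Goodall, Moffatt, Noble and Vena~\cite{EGMNV} extended their theorem to even delta-matroids, and hence to graphs in orientable surfaces. They asked which properties of the Tutte polynomial are peculiar to graphs and matroids, and which hold more widely.

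Regard $T(M;x,y)$ as a polynomial in $x$. It is irreducible when its Galois group is transitive, and much more is expected to be true. We say that it has \emph{full Galois group} if its Galois group over $\C(y)$ is the symmetric group on its roots. The same then holds over $K(y)$ for every field $K$ of characteristic zero. Bohn, Cameron and M\"uller~\cite{BCM} conjectured that the Tutte polynomial of every connected matroid of positive rank has full Galois group. They proved a multivariate analogue, and checked by computer that the group over $\Q(y)$ is symmetric for the $2$-connected graphs with at most ten vertices. The first infinite families, among them the cycles and the uniform matroids, were obtained by Goodall, Jouve and Sereni~\cite{GJS}.

We prove the conjecture for two standard classes of sparse graphs.

\begin{theorem}\label{main}
Let $G$ be a simple $\Delta$-regular graph on $N>10$ vertices, where $\Delta\geq3$. Suppose that every edge cut with at least two vertices on each side has at least $2\Delta-2$ edges. If $\Delta\in\{3,4\}$, or if $\gcd(\Delta,N-1)=1$, then $T(G;x,y)$ has full Galois group.
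\end{theorem}

For $\Delta=3$ the hypothesis says that $G$ is cyclically $4$-edge-connected, and for $\Delta=4$ that it is essentially $6$-edge-connected. No expansion or large girth is needed. For example, the theorem covers snarks, fullerenes, prisms and toroidal square lattices.

For plane graphs, where the ribbon graph polynomial of~\cite{EGMNV} is the Tutte polynomial, we can allow many small separations.

\begin{theorem}\label{main2}
Let $G$ be a uniformly random rooted simple triangulation of the sphere with $N$ vertices, and let $G^*$ be its dual. With probability tending to $1$ as $N\to\infty$, both $T(G;x,y)$ and $T(G^*;x,y)$ have full Galois group.
\end{theorem}

Almost all triangulations are asymmetric~\cite{Tutte80}. So the conjecture also holds for almost all unrooted triangulations and almost all $3$-connected cubic planar graphs.

Our basic lemmas hold for even delta-matroids, with $\sigma$ as in~\cite{EGMNV}. When the rank and size are coprime they give the following criterion.

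\begin{theorem}\label{main3}
Let $D$ be a matroid, or an even delta-matroid, with $n$ elements and $r=\sigma(E)\geq2$. Suppose that $\gcd(n,r)=1$ and that $n\sigma(A)-r|A|\geq0$ for all $A\subseteq E$. Among the sets with $0<\sigma(A)<r$, suppose that exactly $m$ minimise this quantity, and let $i$ be their common value of $\sigma$. If $r$ is prime or $\gcd(im,r)=1$, then $T(D;x,y)$ has full Galois group.
\end{theorem}

For even delta-matroids, connectivity alone is not enough. Proposition~\ref{whirl} gives connected examples whose Galois groups lie in dihedral groups. Examples with small Galois group were previously known for general ranked sets~\cite{GJS}.

In each of the three theorems we show that the group is primitive and contains a transposition. We study block systems by expanding the roots at $y=\infty$, as Ritt~\cite{Ritt} did for polynomial maps. The number of blocks turns out to divide certain counts of subgraphs. This is an analogue of the theorem of Dujella and Gusi\'c~\cite{DG} that a monic integer polynomial is indecomposable if its second coefficient is prime to its degree. For cubic and quartic graphs one number of blocks survives this test, and a separate argument excludes it. The transposition comes from a branch point that is $p$-adically large for a prime $p$ dividing the rank. Near such a point the Tutte polynomial behaves like a trinomial (compare~\cite{Osada}).

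\begin{remark}
The general conjecture remains open. Our method needs the ground set to be strictly denser than each of its non-empty proper subsets.
\end{remark}

\section{Background and notation}

\subsection{Defects}

Let $D$ be an even delta-matroid on $E$. For $A\subseteq E$, let $\sigma(A)$ be the mean of the largest and smallest sizes of a feasible set of $D|A$, and define $T(D;x,y)$ by Equation~\eqref{tutte}. We call $\sigma(A)$ the \emph{rank} of $A$. It is an integer with $0\leq\sigma(A)\leq\min\{|A|,\sigma(E)\}$, and it is the usual rank if $D$ is a matroid. A reader interested only in graphs may assume that $D$ is a matroid throughout Sections~2--6.

Put $n=|E|$ and $r=\sigma(E)$, and assume that $r\geq2$. Let $\lambda=n/r$ and $g=\gcd(n,r)$. The \emph{defect} of $A$ is
\[\delta(A):=\lambda\sigma(A)-|A|.\]
We call $D$ \emph{strictly balanced} if $\delta(A)>0$ for all $A\neq\emptyset,E$. Such a $D$ is connected, because the defects of the two parts of a direct sum add up to zero.

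We use the variables $v=y-1$ and $q=(x-1)(y-1)$, and write
\[Z(q,v):=v^rT(D;x,y)=\sum_{A\subseteq E}q^{r-\sigma(A)}v^{|A|}.\]
Note that $Z(1,v)=y^n$. A set $A$ with $0<\sigma(A)<r$ has \emph{type} $(\sigma(A),|A|)$. Let $f_{i,j}$ be the number of sets of type $(i,j)$. We consider only types that occur, and write $\delta(i,j)=\lambda i-j$. If $D$ is strictly balanced, then
\begin{equation}\label{Z}
Z=q^r+s(v)+\sum_{(i,j)}f_{i,j}\,q^{r-i}v^j,
\end{equation}
where $s\in\Z[v]$ is monic of degree $n$, and $f_{1,1}=n$. Let $\delta_0$ be the least defect of a type. If only one type has defect $\delta_0$, then we call it the \emph{leading type}.

\subsection{Galois groups}

Let $\Gamma$ and $\Gamma_\C$ be the Galois groups of $Z$, as a polynomial in $q$, over $\Q(v)$ and $\C(v)$. These are also the Galois groups of $T(D;x,y)$. If $D$ is connected, then both are transitive by~\cite[Theorem~1.2]{EGMNV}. A primitive group containing a transposition is symmetric, and $\Gamma_\C$ is normal in $\Gamma$. This gives the following.

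\begin{lemma}\label{jordan}
If $\Gamma$ is primitive and $\Gamma_\C$ contains a transposition, then $T(D;x,y)$ has full Galois group.
\end{lemma}

We write $\mu_l$ for the group of $l$th roots of unity. We work in the field of Puiseux series in $1/v$ over $\overline{\Q}$. The \emph{degree} of such a series is the largest exponent of $v$ in it.

\section{The roots at infinity}\label{infinity}

In this section $D$ is strictly balanced. Let $W$ be the set of the $r$ series $w$ with $w^r=-s(v)$. Substituting $q=wz$ in Equation~\eqref{Z} turns $Z=0$ into
\[z^r-1+\sum_{(i,j)}f_{i,j}\,(v^jw^{-i})\,z^{r-i}=0.\]
Each $v^jw^{-i}$ has negative degree $-\delta(i,j)$. The formal implicit function theorem gives a solution $z=1+\cdots$ that is a power series in these quantities with rational coefficients. So the roots of $Z$ can be labelled $q_w$, for $w\in W$, and for every integer $h$,
\begin{equation}\label{expand}
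q_w^h=w^h-\frac hr\sum_{(i,j)}f_{i,j}\,v^jw^{h-i}+\cdots.
\end{equation}
The general term is a rational multiple, not depending on $w$, of
\[v^{j_1+\cdots+j_l}\,w^{h-i_1-\cdots-i_l},\]
where $(i_1,j_1),\ldots,(i_l,j_l)$ are types and $l\geq0$. The terms shown in~\eqref{expand} are those with $l\leq1$. The \emph{rank} of a term is $i_1+\cdots+i_l$, and its \emph{defect} is the sum of the defects of its types. Its degree is $\lambda h$ minus its defect.

\begin{lemma}\label{integral}
Let $\theta$ be a polynomial with integer coefficients in the $q_w^{\pm1}$. If every conjugate of $\theta$ over $\Q(v)$ has degree at most $e$, then the coefficient of $v^e$ in $\theta$ is an algebraic integer.
\end{lemma}

\begin{proof}
The $q_w^{\pm1}$ are integral over $\Z[v,1/s]$. This ring is integrally closed, and it lies in $\Z((1/v))$ because $s$ is monic. So the minimal polynomial $X^l+c_1X^{l-1}+\cdots+c_l$ of $\theta$ has $c_t\in\Z((1/v))$, and $\deg c_t\leq te$. Substitute $X=\theta$ and take the coefficient of $v^{le}$.
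\end{proof}

For the rest of this section, suppose that $\Gamma$ preserves a partition of the roots into $k$ blocks of size $d$, where $k,d>1$. We regard the blocks as subsets of $W$, on which $\mu_r$ acts regularly by multiplication. A \emph{ratio} is a quotient $w/w'$ of two distinct members of one block. For $B\subseteq W$, put
\[P_h(B):=\sum_{w\in B}q_w^h,\]
and let $e(B)$ be the order of the stabiliser of $B$ in $\mu_r$. A term of rank $i$ in~\eqref{expand} contributes nothing to $P_h(B)$ unless $e(B)$ divides $h-i$.

Two kinds of automorphism of the Puiseux field fix $\Q(v)$, and so permute the blocks. The substitutions $v^{1/r}\mapsto\zeta v^{1/r}$, for $\zeta\in\mu_r$, act on $W$ as the subgroup
\[H:=\mu_{r/g},\]
which has $g$ orbits. The automorphisms of $\overline{\Q}$ act on the coefficients.

\begin{lemma}\label{blocks}
The following hold.
\begin{enumerate}
\item Every block $B$ has $e(B)\geq d/g$.
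\item There are at most $gd^2$ ratios, and every conjugate of a ratio over $\Q$ is a ratio.
\item If $g=1$, or if $g=3$ and $r$ is odd, then the blocks are the orbits of $\mu_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $H$ that takes one member of $B$ to another stabilises $B$. So each non-empty intersection of $B$ with an $H$-orbit is an orbit of the stabiliser of $B$ in $H$. This proves~(1), and also~(3) when $g=1$. For~(2), note that $H$ has at most $g$ orbits on blocks and preserves quotients, and that automorphisms of $\overline{\Q}$ permute the blocks.

Now let $g=3$ and $r$ be odd. The series $-s^{1/r}\in W$ has rational coefficients. Dividing by it identifies $W$ with $\mu_r$, and the block $B$ containing $1$ is closed under conjugation over $\Q$. If $B\subseteq H$, then $B=\mu_d$ and its translates cover $H$. Every other block meets at most two $H$-orbits, in sets of equal size. As $d$ is odd, it meets only one, and so is an orbit of $\mu_d$.

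Otherwise $B=S\cup\omega S\cup\omega^{-1}S$, where $S=\mu_{d/3}$ and $\omega\notin H$. Then $\omega^{d/3}\neq1$ has odd order and at most two conjugates, so it has order three. Hence $B=\mu_d$. Since $B$ meets every $H$-orbit, every block is a translate of $B$.
\end{proof}

\begin{lemma}\label{divide}
Suppose that $D$ has a leading type $(i,j)$, and let $m=f_{i,j}$.
\begin{enumerate}
\item If $e(B)\nmid i$ for every block $B$, then $k\mid im$.
\item If $\gcd(i,r)=1$ and every ratio lies in $\mu_h$, then $r\mid 2hm$. If moreover some ratio is not $-1$, then $r\mid hm$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(1), the first term of~\eqref{expand} contributes nothing to $P_i(B)$. So $P_i(B)$ has leading term $-(im/k)v^j$ for every block $B$. Apply Lemma~\ref{integral}.

In~(2), let $\omega=w/w'$ be a ratio. By~\eqref{expand}, the series $(q_w/q_{w'})^h-1$ has degree $-\delta_0$, and its leading coefficient is $(hm/r)(1-\omega^i)$ times a root of unity. All of its conjugates are of the same form. If $b$ is the denominator of $hm/r$, then Lemma~\ref{integral} shows that $(1-\omega^i)/b$ is a non-zero algebraic integer. One of its conjugates has absolute value at least $1$. So $b\leq2$, and $b=2$ only if $\omega=-1$.
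\end{proof}

\section{Transpositions}

\begin{lemma}\label{transposition}
Let $D$ be strictly balanced. Let $p$ be a prime dividing $r$, let $\nu$ be the $p$-adic valuation, and put $a=\nu(r)$. Let $(i,j)$ be a type with $\gcd(i,r)=1$, and put $L=(a-\nu(f_{i,j}))/\delta(i,j)$. Suppose that
\begin{enumerate}
\item $\nu(i'f_{i',j'})+L\delta(i',j')>a$ for every other type $(i',j')$, and
\item $L\min\{\delta_0,1\}>\nu(n)$.
\end{enumerate}
Then $\Gamma_\C$ contains a transposition.
\end{lemma}

\begin{proof}
We work in $\overline{\Q}_p$ and use subscripts for partial derivatives. By~(2), $L>0$. Suppose that $\nu(v)=-\ell<0$. By the Newton polygon of~\eqref{Z}, every root $q$ has $\nu(q)=-\lambda\ell$. Hence $v^{|A|}q^{-\sigma(A)}$ has valuation $\ell\delta(A)$. Consider
\[\frac{Z_q}{rq^{r-1}}=1+\sum_{(i',j')}\frac{r-i'}{r}\,f_{i',j'}\,v^{j'}q^{-i'}.\]
The summand of type $(i,j)$ has valuation $(\ell-L)\delta(i,j)$. Since $\nu(r-i')\geq\min\{a,\nu(i')\}$, condition~(1) shows that the other summands have positive valuation when $\ell$ is near $L$. So for such $\ell\neq L$, every root satisfies
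\[\nu(Z_q)=a-(r-1)\lambda\ell+\min\{0,(\ell-L)\delta(i,j)\}.\]
The discriminant of $Z$ is a polynomial in $v$, and we have shown that its valuation is not an affine function of $\ell$ near $L$. It therefore has a zero $v_0$ with $\nu(v_0)=-L$.

Let $q_0$ be a multiple root of $Z(q,v_0)$. The polynomials
\[\frac{Z(q_0z,v_0)}{q_0^r}\qquad\text{and}\qquad\frac{Z_q(q_0z,v_0)}{rq_0^{r-1}}\]
are monic in $z$, have integral coefficients, and vanish at $z=1$. Their reductions are therefore $z^r-1$ and $z^{r-1-i}(z^i-1)$. As $\gcd(i,r)=1$, the only common root of the reductions is $1$, and it is a simple root of the second because $p\nmid i$. Thus $q_0$ is the only multiple root of $Z(q,v_0)$, and it is a double root.

Finally,
\[vq^{-r}Z_v=\sum_{A\neq\emptyset}|A|\,v^{|A|}q^{-\sigma(A)}.\]
At $(q_0,v_0)$ the summand for $A=E$ has valuation $\nu(n)$, and by~(2) all the others have greater valuation. So $Z_v(q_0,v_0)\neq0$. The numbers $q_0$ and $v_0$ are algebraic. After embedding them in $\C$, the monodromy around $v_0$ is a transposition.
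\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Since $g=1$, distinct types have distinct defects, and only $\emptyset$ and $E$ have defect zero. So $D$ is strictly balanced and has a leading type.

Suppose that $\gcd(im,r)=1$. If there were a block system, then Lemma~\ref{blocks}(3) would give $e(B)=d\nmid i$, and Lemma~\ref{divide}(1) would give $k\mid im$, which is impossible. So $\Gamma$ is primitive. Lemma~\ref{transposition} applies to the leading type and any prime dividing $r$.

Suppose that $r=p$ is prime. Then $\Gamma$ is primitive because it is transitive. There is a type whose count $f_{i',j'}$ is prime to $p$, namely $(1,1)$. Lemma~\ref{transposition} applies to the one of least defect. In both cases Lemma~\ref{jordan} finishes the proof.
\end{proof}

\section{Regular graphs}

Let $G$ satisfy the hypotheses of Theorem~\ref{main}, and let $D$ be its cycle matroid. The cut condition implies that $G$ is $2$-connected. We have
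\[r=N-1\geq10,\qquad r>\Delta,\qquad 2n=\Delta(r+1),\qquad \lambda=\frac\Delta2+\frac\Delta{2r}.\]
Thus $g\mid\Delta$. If $\Delta=3$ then $r$ is odd, and if $\Delta=4$ then $g\mid2$.

\begin{lemma}\label{cuts}
The following hold.
\begin{enumerate}
\item $D$ is strictly balanced, with leading type $(1,1)$ and $\delta_0=\lambda-1$. Every type has $\delta(i,j)\geq\Delta i/(2r)$.
\item The coefficient of $q$ in $Z$ has leading term $Nv^{n-\Delta}$.
\item If $\Delta\in\{3,4\}$ and $\delta(i,j)<\Delta-2-2/r$, then $\delta(i,j)=\Delta/2-1+\Delta i/(2r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The defect is additive over the components of an edge set. Let $A$ be connected, with vertex set $S$ of size between $2$ and $N-1$. Let $c$ be the number of edges leaving $S$, and $t$ the number of edges inside $S$ but not in $A$. Counting degrees gives
\[\delta(A)=\frac{c-\Delta}{2}+\frac{\Delta\sigma(A)}{2r}+t.\]
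If $|S|\leq N-2$, then $c\geq2\Delta-2$. So $\delta(A)\geq\lambda-1$, with equality only for a single edge. If $|S|=N-1$, then $c=\Delta$ and $\delta(A)\geq\Delta-\lambda>\lambda-1$. This proves~(1). Part~(2) holds because the smallest cuts are the $N$ vertex stars.

For~(3), an edge set with two or more non-trivial components has defect at least $2\delta_0>\Delta-2$. If $|S|=N-1$, then the defect is at least $\Delta-\lambda\geq\Delta-2-2/r$. In the remaining case it exceeds $\Delta-2$ unless $t=0$ and $c=2\Delta-2$; here we use that $c$ is even when $\Delta=4$.
\end{proof}

\begin{proposition}\label{regtrans}
If $\Delta\in\{3,4\}$, then $\Gamma_\C$ contains a transposition.
\end{proposition}

\begin{proof}
If some prime divides $r$ but not $n$, then Lemma~\ref{transposition} applies to the type $(1,1)$. Otherwise $r=p^a$ and $\nu(n)=1$, where $p=3$ and $a\geq3$ if $\Delta=3$, and $p=2$ and $a\geq4$ if $\Delta=4$.

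Choose a type $(i,j)$ with $p\nmid if_{i,j}$ and with least possible defect $\delta_1$. Such types exist, since $f_{r-1,n-\Delta}=r+1$. If $(a-1)\delta_1>a\delta_0$, then condition~(1) of Lemma~\ref{transposition} holds for the type $(1,1)$, with $L=(a-1)/\delta_0$.

Otherwise $\delta_1\leq a\delta_0/(a-1)$. This is at most $5/6$ if $\Delta=3$, and at most $3/2$ if $\Delta=4$. By Lemma~\ref{cuts}(3), we have $\delta_1=\Delta/2-1+\Delta i/(2r)$, and no other type has this defect. If $(a-1)\delta_1<a\delta_0$, then condition~(1) holds for $(i,j)$, with $L=a/\delta_1$. In both cases $L\delta_0\geq a-1\geq2$ and $\delta_0<2$, so condition~(2) holds too.

It remains to exclude $(a-1)\delta_1=a\delta_0$. With $b=a-1\geq2$, this equation says that
\[b(i-1)=p^b+1.\]
Here $i$ is odd: by its choice if $p=2$, and because $j=(3i-1)/2$ if $p=3$. So the left side is even, and $p=3$. If $b$ is even, then the two sides differ modulo $4$. If $b$ is odd, let $l$ be its least prime factor. The order of $-3$ modulo $l$ divides $\gcd(b,l-1)=1$, so $l\mid4$, a contradiction.
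\end{proof}

\begin{lemma}\label{few}
Let $\Delta\in\{3,4\}$, and suppose that $\Gamma$ preserves a partition into $k$ blocks, where $1<k<r$. Then $(\Delta,g,k)$ is $(3,3,3)$ or $(4,2,2)$.
\end{lemma}

\begin{proof}
It is enough to show that $e(B)>1$ for every block, since Lemma~\ref{divide}(1) then gives $k\mid n$ and so $k\mid g$. By Lemma~\ref{blocks}, this can fail only if $\Delta=4$, $g=d=2$, and some block is $\{w,\omega w\}$ with $\omega\neq-1$. Then $\omega\notin H$, so every block is an $H$-translate of this one, and the only ratios are $\omega^{\pm1}$. By Lemma~\ref{blocks}(2), the order $h$ of $\omega$ is $3$, $4$ or $6$. Lemma~\ref{divide}(2) gives $r\mid hn=2h(r+1)$, so $r\mid 2h$. As $r\geq10$, we get $r=12$ and $h=6$. But then $\omega\in H$.
\end{proof}

We exclude the two remaining cases in turn. For the first we count the zeros of a logarithmic differential, as in the proof of the polynomial $abc$ theorem~\cite{Stothers}.

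\begin{proposition}\label{cubic}
If $\Delta=3$, then $\Gamma$ is primitive.
\end{proposition}

\begin{proof}
Suppose not. By Lemmas~\ref{few} and~\ref{blocks}(3), the blocks are the three orbits of $H=\mu_d$, where $d=r/3$. Put $F_B(q)=\prod_{w\in B}(q-q_w)$. Fix a block $B$, and let $K$ be the cubic extension of $\C(v)$ generated by the coefficients of $F_B$. Since $H$ preserves every block, the symmetric functions of each block are Laurent series in $1/v$, and $K$ is unramified at infinity.

We claim that $P_h(B)\in\Q(v)$ for $1\leq h<d$. Suppose that $h$ is the least counterexample, and put
\[\theta=v^{-h}\bigl(P_h(B)-\tfrac13P_h(W)\bigr).\]
This element is non-zero and has trace zero, so it generates $K$. It is integral over $\C[v]$, because the $1+q_w/v$ are the roots of the monic polynomial $T(G;x,y)$. The terms of~\eqref{expand} that contribute to $\theta$ have rank congruent to $h$ modulo $d$, but not modulo $r$. So they have rank at least $h+d$. By Lemma~\ref{cuts}(1), every conjugate of $\theta$ has degree at most
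\[\lambda h-\frac{3(h+d)}{2r}-h=\frac{h-1}{2}.\]
The discriminant of $\theta$ thus has degree at most $3(h-1)$, and this bounds the total ramification of $K/\C(v)$. By the Riemann--Hurwitz formula, a canonical divisor of $K$ has degree at most $3h-9$.

Now put $\alpha=F_B(1)$ and $\gamma=\alpha^3/y^n$. The element $\alpha$ is integral over $\C[v]$ and has norm $Z(1,v)=y^n$, and its conjugates have degree $n/3$. So all zeros and poles of $\gamma$ lie over $y=0$. The beta invariant of a connected matroid is non-zero~\cite{Crapo}, so $1$ is a simple root of $Z(q,-1)=(-1)^rT(G;1-q,0)$. Hence $\alpha$ does not vanish at every place over $y=0$, and $\gamma$ is not constant. The differential $d\gamma/\gamma$ is therefore non-zero and has at most three poles, all simple. So it has at most $3h-6$ zeros.

On the other hand, the $l$th elementary symmetric function of the roots in $B$ is $v^l$ times an integral element. By Newton's identities it lies in $\Q[v]$ when $l<h$. So $\alpha$ is congruent modulo $v^h$ to an element of $\Q[v]$. Taking norms gives $\alpha^3\equiv y^n\pmod{v^h}$. At a place over $v=0$ with ramification index $e$, the differential $d\gamma/\gamma$ thus vanishes to order at least $he-1$. This gives at least $3h-3$ zeros, a contradiction that proves the claim.

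By the claim and Newton's identities, the coefficient $c$ of $q$ in $F_B$ is the same for all three blocks. We have $P_{-1}(B)=-c/F_B(0)$, and $F_B(0)$ has the same leading term as $-w^d$ for $w\in B$. So the leading terms of the three Laurent series $P_{-1}(B)$ cancel. By~\eqref{expand}, each of these series has degree at most $-\lambda-\delta_0$. Hence
\[\deg P_{-1}(W)\leq-\lambda-\delta_0-1=-2\lambda<-3.\]
But $-s\,P_{-1}(W)$ is the coefficient of $q$ in $Z$, so $\deg P_{-1}(W)=-3$ by Lemma~\ref{cuts}(2).
\end{proof}

\begin{proposition}\label{quartic}
If $\Delta=4$, then $\Gamma$ is primitive.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{few}, $r=2d$ and $Z=F_1F_2$, where $F_1$ and $F_2$ are the monic polynomials of the two blocks. Put $U=F_1+F_2\in\Z[q,v]$. Write $F_1-F_2=\sqrt\Theta\,V$, where $V\in\Z[q,v]$ is primitive over $\Z[v]$. Then
\[4Z=U^2-\Theta V^2,\]
and $\Theta\in\Z[v]$ by Gauss's lemma. Reducing modulo $2$ shows that $\Theta\equiv\eta^2$ for some $\eta\in\Z[v]$ with coefficients in $\{0,1\}$, and that $U=\eta V+2X$ for some $X\in\Z[q,v]$. Substituting gives $\xi\in\Z[v]$ with
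\[\Theta=\eta^2-4\xi,\qquad Z=X^2+\eta XV+\xi V^2.\]
As $N=2d+1$ is odd, Lemma~\ref{cuts}(2) shows that the monomial $qv^{n-4}$ occurs in $\eta XV$. In particular $\eta\neq0$. We shall show that this monomial cannot occur.

Give $q^iv^j$ the weight $\lambda i+j$. The \emph{top} of an expression is its part of greatest weight. Call the expression \emph{tidy} if its other monomials have weight smaller by at least $1$. Since $\delta_0>1$, each root has the form $\zeta v^\lambda(1+O(v^{-1}))$. So $F_1$ and $F_2$ are tidy, with tops of weight $n/2$. These tops are monic in $q$ and distinct, so $U$, $F_1-F_2$, $V$ and $\eta V$ are tidy too.

If $H$ preserves both blocks, then the tops of $F_1$ and $F_2$ are $q^d\pm\sqrt{-1}\,v^{n/2}$. If $H$ exchanges them, then each block consists of one $\mu_{d/2}$-orbit from each $H$-orbit, and the tops are
\[(q^{d/2}\mp\zeta v^{n/4})(q^{d/2}\mp\zeta'v^{n/4}),\qquad\text{where }\zeta^2=-\zeta'^{\,2}=\sqrt{-1}.\]
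So the tops of $U$ and $\Theta V^2$ are either
\begin{equation}\label{tops}
2q^d\ \text{ and }-4v^n,\qquad\text{or}\qquad 2(q^d\pm v^{n/2})\ \text{ and }\pm8q^dv^{n/2}.
\end{equation}
Since $\Theta\equiv\eta^2\pmod 4$, the leading coefficient of $\Theta$ is not $-1$ or $\pm2$. By~\eqref{tops} it is $-4$ or $\pm8$, and the top of $V$ is a monomial with coefficient $\pm1$. It follows that $2\deg\eta<\deg\Theta$. So the top of $\eta V$ is a monomial of weight less than $n/2$ with odd coefficient. It occurs in $U=\eta V+2X$, and $U$ is tidy, so its weight is at most $n/2-1$. Hence $X$ is tidy, and its top is half that of $U$.

Every monomial of $\eta XV$ of weight greater than $n-2$ therefore occurs in the product of the tops of $X$ and $\eta V$. By~\eqref{tops}, its exponent of $q$ is $d$, $d/2$ or $3d/2$, and none of these is $1$. But $qv^{n-4}$ has weight $n-2+2/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
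If $\gcd(\Delta,N-1)=1$, then $g=1$. By Lemma~\ref{cuts}(1), Theorem~\ref{main3} applies with $i=1$ and $m=n$. If $\Delta\in\{3,4\}$, combine Propositions~\ref{regtrans}, \ref{cubic} and~\ref{quartic} with Lemma~\ref{jordan}.
\end{proof}

\section{Triangulations}

Let $G$ be a simple triangulation of the sphere with $N\geq4$ vertices, so that $n=3N-6$. Let $D$ be the cycle matroid of $G$ (the \emph{primal case}, with $r=N-1$) or of $G^*$ (the \emph{dual case}, with $r=2N-5$). Then $n=3r-3$ or $2n=3r+3$, respectively. So $g\mid3$, and if $3\mid r$ then $9\nmid n$.

For $c\geq1$, let $u_c$ be the number of subgraphs of $G$ that are triangulations with $N-c\geq3$ vertices. Define integers $a_l$ by
\[u(z):=1+\sum_{c\geq1}u_cz^c,\qquad -\frac{zu'(z)}{u(z)}=\sum_{l\geq1}a_lz^l.\]

\begin{lemma}\label{subtri}
The matroid $D$ is strictly balanced. Each subgraph counted by $u_c$ gives a set of defect $3c/r$. In the primal case this is its edge set, of type $(r-c,n-3c)$. In the dual case it is the complementary set, of type $(2c,3c)$. Every other set except $\emptyset$ and $E$ has defect greater than $1/2$.
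\end{lemma}

\begin{proof}
In the primal case, a set $A$ of rank $r-c$ has
\[\delta(A)=\bigl(3\sigma(A)-|A|-3\bigr)+3c/r.\]
By Euler's formula, a component with at least three vertices contributes at least $3$ to $3\sigma(A)-|A|$, with equality exactly when it is a triangulation. A component that is a single edge contributes $2$. So a non-empty set that is not the edge set of a triangulation has defect at least $1$. By the formula for the dual rank function, the defect of $E\setminus A$ in the dual case is $(N-1)/(2N-5)$ times that of $A$ in the primal case. The same formula gives the types.
\end{proof}

\begin{proposition}\label{tricrit}
For every $J\geq2$ there is a positive integer $C$ with the following property. If $r>6J$, $r\nmid Cu_1^2$ and $\gcd(r,a_1,\ldots,a_J)=1$, then $T(D;x,y)$ has full Galois group.
\end{proposition}

\begin{proof}
Choose $h$ so that $\mu_h$ contains every root of unity with at most $3(6J)^2$ conjugates, and put $C=18h$. The hypotheses imply that $u_1\neq0$. By Lemma~\ref{subtri}, there is a leading type, with count $u_1$ and defect $\delta_0=3/r$. Its rank is $r-1$ or $2$, and so is prime to $r$. All other types have defect at least $2\delta_0$.

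Since $r\nmid9u_1^2$, there is a prime $p$ with $a=\nu(r)>2\nu(u_1)+\nu(9)$. For the leading type we have $L\delta_0=a-\nu(u_1)$. So $2L\delta_0>a$ and $L\delta_0>\nu(9)\geq\nu(n)$, and Lemma~\ref{transposition} gives a transposition.

Suppose that there is a block system as in Section~\ref{infinity}. If $d\leq6J$, then every ratio lies in $\mu_h$ by Lemma~\ref{blocks}(2). Lemma~\ref{divide}(2) then gives $r\mid2hu_1$, contrary to hypothesis. So $d>6J$, and $e(B)>2J$ for every block.

Fix $l$ with $1\leq l\leq J$. Put $(t,e)=(-l,-3l)$ in the primal case and $(t,e)=(2l,3l)$ in the dual case. A term of $q_w^t$ has degree at least $e$ exactly when its defect is at most $3l/r$. By Lemma~\ref{subtri}, such a term has defect $3c/r$ for some $0\leq c\leq l$, and its exponent of $w$ is congruent modulo $r$ to $c-l$ or $2(l-c)$, respectively. If $c<l$, the term sums to zero over each block. If $c=l$, it does not depend on $w$. So each $P_t(B)$ has degree at most $e$, and its coefficient of $v^e$ is $1/k$ times that in $P_t(W)$.

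By Lemma~\ref{subtri} and Newton's identities, the coefficient of $v^e$ in $P_t(W)$ is $a_l$ in the primal case and $2a_l$ in the dual case. In the dual case $k$ is odd. So Lemma~\ref{integral} gives $k\mid a_l$ in both cases. This holds for every $l\leq J$, and $k\mid r$, a contradiction. Hence $\Gamma$ is primitive, and Lemma~\ref{jordan} applies.
\end{proof}

To verify these hypotheses we use the fact that a random triangulation contains many copies of any fixed patch (compare~\cite{RW}).

\begin{proof}[Proof of Theorem~\ref{main2}]
Fix $J\geq4$ and put $b=2J+4$. Implied constants may depend on $J$. Take the root face of $G$ as the outer face. A \emph{site} is a $3$-cycle with exactly $b$ vertices inside it. Two $3$-cycles in a simple plane graph cannot cross, so distinct sites have disjoint interiors.

Tutte~\cite{Tutte62} showed that the number $t_N$ of rooted simple triangulations with $N$ vertices is asymptotic to a constant times $N^{-5/2}(256/27)^N$. Emptying one site, or two, shows that the first two factorial moments of the number of sites are
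\[(2N+O(1))\,t_{b+3}\,\frac{t_{N-b}}{t_N}\qquad\text{and}\qquad(2N+O(1))^2\,t_{b+3}^2\,\frac{t_{N-2b}}{t_N}.\]
By Chebyshev's inequality there are $\Omega(N)$ sites with probability $1-o(1)$. Changing the filling of a site to another with $b$ vertices does not change the set of sites. So, given the sites and everything outside them, the fillings are independent and uniform.

A \emph{stack} of height $h$ in a face is made by inserting $h$ vertices of degree three in succession, each after the first in a face incident with the previous one. For $1\leq l\leq J+1$, fix a filling $\Pi_l$ made from an octahedron by putting stacks of heights $l-1$ and $2J+2-l$ in two of its inner faces. Call a site \emph{special} if it has one of these fillings. With probability $1-o(1)$ there are $\Omega(N)$ special sites. We condition on such a set of special sites and on everything outside them. Let $Y_l$ be the number of sites filled by $\Pi_l$. Then $(Y_1,\ldots,Y_{J+1})$ is multinomial with equal probabilities.

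For $c\leq J$, the subgraphs counted by $u_c$ correspond to the collections of disjoint regions, each bounded by a $3$-cycle and containing a vertex, that contain $c$ vertices in all. Each region lies inside a site or is disjoint from the interiors of all sites. In $\Pi_l$ the regions form two chains, one for each stack. So $\Pi_l$ contributes the factor $(1-z^l)/(1-z)^2$ to $u(z)$ modulo $z^{J+1}$. Thus
\[u(z)\equiv u^0(z)\prod_{l=1}^J(1-z^l)^{Y_l}\pmod{z^{J+1}},\qquad a_l=a_l^0+\sum_{l'\mid l}l'\,Y_{l'}\quad(l\leq J),\]
where $u^0$ and the $a_l^0$ are fixed by the conditioning.

For $l\leq J$, given $Y_1,\ldots,Y_{l-1}$, the variable $Y_l$ is binomial with success probability between $1/(J+1)$ and $1/2$. Outside an event of exponentially small probability it has $\Omega(N)$ trials. Its distribution is then unimodal with maximum $O(N^{-1/2})$. So it lies in any given residue class modulo any $m$ with probability at most $1/m+O(N^{-1/2})$.

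If $r\mid Cu_1^2$, then $u_1=-a_1$ is divisible by a fixed integer that is at least $\sqrt{r/C}$. This has probability $o(1)$. Next, for any prime $p$, at least $J/2$ of the indices $l\leq J$ are prime to $p$. Exposing $Y_1,\ldots,Y_J$ in order shows that $p$ divides all of $a_1,\ldots,a_J$ with probability at most $p^{-J/2}+O(N^{-1/2})$. Only $O(\log N)$ primes divide $r$. So in each of the two cases, the hypotheses of Proposition~\ref{tricrit} fail with probability at most
\[\sum_{p\text{ prime}}p^{-J/2}+o(1).\]
The sum tends to zero as $J\to\infty$, and the theorem follows.
\end{proof}

\section{Even delta-matroids with small Galois group}

We finish by returning to the question in~\cite{EGMNV} of which properties extend beyond matroids. Recall that the \emph{whirl} of rank $m$ is obtained from the cycle matroid of the wheel with $m$ spokes by making its rim $R$ a basis.

\begin{proposition}\label{whirl}
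For $m\geq4$, let $D$ be the twist of the whirl of rank $m$ with respect to $R$. Then $D$ is a connected even delta-matroid, and $T(D;x,y)$ has degree $m$ in $x$. Its Galois group over $\C(y)$ lies in the dihedral group of order $2m$, and so is not full.
\end{proposition}

\begin{proof}
Twisting preserves evenness and connectivity. Put $X=x-1$, so that $q=Xv$, and let $\rho$ be the rank function of the whirl. The least size of the symmetric difference of a set $A$ and a basis is $m-2\rho(A)+|A|$. By~\cite[Proposition~3.2]{EGMNV}, it follows that $T(D;x,y)$ equals
\[\sum_{A\subseteq E}q^{m-\rho(A)}X^{|A\cap R|}v^{|A\setminus R|}\]
up to powers of $X$ and $v$.

For the wheel and an integer $q\geq2$, the corresponding sum is the Potts partition function with the colour of the hub fixed. This is the trace of the $m$th power of the $q\times q$ matrix $\operatorname{diag}(y,1,\ldots,1)(XI+\mathbf J)$, where $\mathbf J$ is the all-ones matrix. That matrix has the eigenvalue $X$ with multiplicity $q-2$. Its other two eigenvalues $\Lambda_\pm$ have sum $y(X+1)+X+q-1$ and product $yX(X+q)$. Passing from the wheel to the whirl subtracts $(q-1)X^m$. So the sum above is $\Lambda_+^m+\Lambda_-^m-X^m$, identically in $q$, $X$ and $v$.

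When $q=Xv$, the eigenvalues $\Lambda_\pm$ have sum $2yX+v$ and product $y^2X^2$. The sum becomes
\[X^m\bigl(y^m(z^m+z^{-m})-1\bigr),\qquad\text{where } z+z^{-1}=2+\frac{v}{yX}.\]
This polynomial has degree $m$ in $X$ and is divisible by neither $X$ nor $v$. Nor is $T(D;x,y)$, by Equation~\eqref{tutte}, so the two are equal. The roots therefore lie in the splitting field of $z^m+z^{-m}=y^{-m}$. Every automorphism of that field over $\C(y)$ has the form $z\mapsto\zeta z^{\pm1}$ with $\zeta\in\mu_m$, and these maps act on the $m$ roots as a dihedral group.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BCM}
Adam Bohn, Peter~J. Cameron, and Peter M\"uller, \emph{Galois groups of multivariate {T}utte polynomials}, J. Algebraic Combin. \textbf{36} (2012), 223--230.

\bibitem{Bry}
Thomas~H. Brylawski, \emph{A decomposition for combinatorial geometries}, Trans. Amer. Math. Soc. \textbf{171} (1972), 235--282.

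\bibitem{Crapo}
Henry~H. Crapo, \emph{A higher invariant for matroids}, J. Combin. Theory \textbf{2} (1967), 406--417.

\bibitem{DG}
Andrej Dujella and Ivica Gusi\'c, \emph{Indecomposability of polynomials and related {D}iophantine equations}, Q. J. Math. \textbf{57} (2006), 193--201.

\bibitem{EGMNV}
Joanna~A. Ellis-Monaghan, Andrew~J. Goodall, Iain Moffatt, Steven Noble, and Llu\'{\i}s Vena, \emph{Irreducibility of the {T}utte polynomial of an embedded graph}, Algebr. Comb. \textbf{5} (2022), 1337--1351.

\bibitem{GJS}
Andrew Goodall, Florent Jouve, and Jean-S\'ebastien Sereni, \emph{On the irreducibility and monodromy of {T}utte polynomials}, arXiv:2510.05658, 2025.

\bibitem{MMN}
Criel Merino, Anna de~Mier, and Marc Noy, \emph{Irreducibility of the {T}utte polynomial of a connected matroid}, J. Combin. Theory Ser. B \textbf{83} (2001), 298--304.

\bibitem{Osada}
Hiroyuki Osada, \emph{The {G}alois groups of the polynomials $X^n+aX^l+b$}, J. Number Theory \textbf{25} (1987), 230--238.

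\bibitem{RW}
L.~Bruce Richmond and Nicholas~C. Wormald, \emph{Random triangulations of the plane}, European J. Combin. \textbf{9} (1988), 61--71.

\bibitem{Ritt}
Joseph~F. Ritt, \emph{Prime and composite polynomials}, Trans. Amer. Math. Soc. \textbf{23} (1922), 51--66.

\bibitem{Stothers}
W.~Wilson Stothers, \emph{Polynomial identities and {H}auptmoduln}, Q. J. Math. \textbf{32} (1981), 349--370.

\bibitem{Tutte62}
William~T. Tutte, \emph{A census of planar triangulations}, Canad. J. Math. \textbf{14} (1962), 21--38.

\bibitem{Tutte80}
William~T. Tutte, \emph{On the enumeration of convex polyhedra}, J. Combin. Theory Ser. B \textbf{28} (1980), 105--126.

\end{thebibliography}
\end{document}
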